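\documentclass[a4paper,12pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Nodal volume and Weyl asymptotics for coupled elliptic equations without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We estimate the size of the set $\{u=v\}$ for solutions of
\[
-\Delta u+u=u^3+\beta uv^2,\qquad -\Delta v+v=v^3+\beta u^2v,\qquad u,v\in H^1_0(\Omega).
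\]
Here $\Omega\subset\R^n$ is an arbitrary smooth bounded domain, $n=2,3$ and $\beta\le-1$. For $\beta<-1$, the $(n-1)$-dimensional measure of this set is at most a constant times the supremum of the solution. This is the sharp rate, as in Yau's conjecture, and it covers the cubic scalar equation. For $\beta=-1$ and $n=2$, we show that for every positive solution the length of $\{u=v\}$, the supremum, and the square roots of the energy and of the Morse index have the same order. We also prove Weyl laws for the minimax positive solutions. At $\beta=-1$ the constant and the limit profile are explicit, and $(u-v)^2$ has an explicit limit density in every domain.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{An overview}
This paper is concerned with the system
\begin{equation}\label{e:P}
\left\{
\begin{array}{ll}
-\Delta u+u=u^3+\beta uv^2 & \mbox{in }\Omega,\\
-\Delta v+v=v^3+\beta u^2v & \mbox{in }\Omega,\\
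u,v\in H_0^1(\Omega).
\end{array}\right.
\end{equation}
Throughout, $\Omega\subset\R^n$ is a bounded connected domain with $C^\infty$ boundary, $n=2,3$, and $\beta\le-1$. No symmetry of $\Omega$ is assumed. Solutions of Problem \eqref{e:P} are standing waves of two repulsively coupled Schr\"odinger equations, a model for binary Bose--Einstein condensates.

Dancer, Wei and Weth \cite{DWW} proved that the positive solutions of \eqref{e:P} are a priori bounded when $\beta>-1$ and form an unbounded set when $\beta\le-1$. For radial solutions this loss of compactness is explained by the oscillation of $u-v$. Wei and Weth \cite{WW} obtained positive radial solutions with any prescribed number of intersections; see also \cite{BDW,TV}. Quittner \cite{Q} bounded radial solutions in terms of their nodal and intersection numbers. For $N$ equations, Li and Wang \cite{LW1} found infinitely many radial solutions with the same componentwise nodal numbers. In \cite{LW2}, which is our starting point, they added upper and lower estimates for the number of zeros of the differences of components.

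These descriptions rest on Sturm theory and on the decrease of the zero number under a parabolic flow. Neither tool exists in a general domain. There it is natural to replace the intersection number by the $(n-1)$-dimensional Hausdorff measure $\cH(Z(U))$ of
\[
Z(U)=\{x\in\Omega\,|\,u(x)=v(x)\},\qquad U=(u,v).
\]
We ask how large this set is, and what the large positive solutions look like.

For Laplace eigenfunctions, Yau conjectured that the nodal measure has order $\sqrt\lambda$. Donnelly and Fefferman \cite{DF} proved this for analytic metrics. Logunov \cite{Lo1,Lo2} proved the lower bound and a polynomial upper bound for smooth metrics. The sharp upper bound in $C^1$ Euclidean domains is due to Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN}. For superlinear equations, the relation between the energy, the Morse index and the nodal measure is one of the themes of the survey \cite{EG}. Estimates for nodal sets of nonlinear equations were given by Kukavica \cite{Ku} and Yang \cite{Ya}. For a cubic equation the role of $\sqrt\lambda$ is played by $|U|_\infty$. As far as we know, a bound linear in $|U|_\infty$ was not available even for $-\Delta u+u=u^3$.

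Our results are most complete in the plane at the borderline coupling, so we state this case first. We write $I(U)$ for the energy and $\mu(U)$ for the Morse index. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ and $\varphi_1>0$ its eigenfunction with $\int\varphi_1^2=1$.

\begin{theorem}\label{t:plane}
Let $n=2$ and $\beta=-1$.
\begin{itemize}
\item[$(1).$] Every positive solution of Problem \eqref{e:P} satisfies
\[
1+\cH(Z(U))\ \asymp\ |U|_\infty\ \asymp\ I(U)^{1/2}\ \asymp\ \mu(U)^{1/2},
\]
with constants depending only on $\Omega$.
\item[$(2).$] There are positive solutions $U_k=(u_k,v_k)$ such that, as $k\to\infty$,
\[
\frac{I(U_k)}{k}\to\pi(1+\lambda_1),\qquad \frac{u_k}{\sqrt k},\ \frac{v_k}{\sqrt k}\to\sqrt\pi\,\varphi_1\quad\mbox{uniformly},
\]
and $(u_k-v_k)^2\to1+\lambda_1$ in the sense of distributions. For each nonempty open $O\subset\Omega$, $\cH(Z(U_k)\cap O)\asymp\sqrt k$ for large $k$.
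\end{itemize}
\end{theorem}

In particular, a bound on the length of $\{u=v\}$ bounds the solution. This is a non-radial and quantitative counterpart of the estimate in \cite{Q}.

\subsection{Main results and main tools}
We now allow $n=2,3$ and any $\beta\le-1$. The energy is
\[
I(U)=\frac12\int\big(|\nabla u|^2+u^2+|\nabla v|^2+v^2\big)-\frac14\int\big(u^4+v^4+2\beta u^2v^2\big).
\]
Let $\mu^*(U)$ be the Morse index of $I$ at $U$ plus the nullity. The first main result is an upper bound. It holds for positive and nodal solutions alike.

\begin{theorem}\label{t:upper}
Let $U\ne(0,0)$ be a solution of Problem \eqref{e:P}.
\begin{itemize}
\item[$(1).$] If $\beta<-1$, then $\cH(Z(U))\le C(\Omega,\beta)\,|U|_\infty$.
\item[$(2).$] If $\beta=-1$ and $0<\alpha<1$, then $\cH(Z(U))\le C(\Omega,\alpha)\big(|U|_\infty+[u+v]_\alpha\big)$, where $[\,\cdot\,]_\alpha$ is the H\"older seminorm on $\Omega$.
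\end{itemize}
\end{theorem}

\begin{remark}
1). The same bounds apply to $\{u=-v\}$, since $(u,-v)$ is also a solution.

2). Taking $v=0$ in Assertion $(1)$, we find that every nonzero solution of $-\Delta u+u=u^3$ in $H^1_0(\Omega)$ satisfies $\cH(\{u=0\})\le C|u|_\infty$.

3). The linear growth is optimal. For $(1)$, the large radial solutions of the scalar equation in an annulus have at least $c|u|_\infty$ nodal spheres. For $(2)$, see Theorem \ref{t:plane} and Proposition \ref{p:holder}.
\end{remark}

In the opposite direction we have the following local estimate.

\begin{theorem}\label{t:lower}
Let $O\subset\Omega$ be open and nonempty, and let $\Lambda>0$. There are $c,C>0$ such that every positive solution of Problem \eqref{e:P} with $|u+v|_4\le\Lambda\|u+v\|_{L^2(O)}$ satisfies
\[
\cH(Z(U)\cap O)\ge c\|u+v\|_{L^2(O)}-C.
\]
\end{theorem}

The last result describes the positive solutions given by the symmetric minimax method. Put
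\[
\omega_n=\frac{|B_1|}{(2\pi)^n},\qquad \cS=\min_{0\neq\phi\in H_0^1(\Omega)}\frac{\int(|\nabla\phi|^2+\phi^2)}{|\phi|_n^2}.
\]

\begin{theorem}\label{t:weyl}
For every large integer $k$, Problem \eqref{e:P} has a positive solution $U_k=(u_k,v_k)$ with $\mu(U_k)\le k\le\mu^*(U_k)$ and $\cH(Z(U_k))\ge ck^{1/n}$. Moreover, as $k\to\infty$, the following hold.
\begin{itemize}
\item[$(1).$] (Weyl law, $\beta<-1$). There is $a=a(n,\beta)>0$, independent of $\Omega$, such that
\[
I(U_k)=(a+o(1))\,|\Omega|^{1-4/n}k^{4/n}.
\]
\item[$(2).$] (Weyl law, $\beta=-1$). $I(U_k)=\big(\frac14\cS+o(1)\big)(k/\omega_n)^{2/n}$.
\item[$(3).$] (Limit profile, $\beta=-1$). Every subsequence has a further subsequence along which
\[
\frac{u_k}{\sqrt{I(U_k)}},\ \frac{v_k}{\sqrt{I(U_k)}}\to\phi\ \mbox{ in }L^4(\Omega),\qquad (u_k-v_k)^2\to\cS^{n/2}\phi^{n-2}\ \mbox{ in }\mathcal D'(\Omega).
\]
Here $\phi>0$ is a minimizer for $\cS$ with $\int(|\nabla\phi|^2+\phi^2)=1$.
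\item[$(4).$] (Local nodal bound, $\beta=-1$). For each nonempty open $O\subset\Omega$,
\[
\liminf_{k\to\infty}k^{-1/n}\cH(Z(U_k)\cap O)>0.
\]
\end{itemize}
\end{theorem}

\begin{remark}
We obtain the matching bound $\cH(Z(U_k))\le Ck^{1/n}$ only for $n=2$ and $\beta=-1$. In the other cases we do not know whether the norms in Theorem \ref{t:upper} are $O(k^{1/n})$. We do not treat $N\ge3$ equations, and we do not count nodal domains.
\end{remark}

The main difficulty lies in Theorem \ref{t:upper}. The difference $u-v$ solves a Schr\"odinger equation with a potential of size $M^2$, where $M\approx|U|_\infty$. This potential may oscillate at the scale $1/M$, so the complexification in a fixed strip used in \cite{DF} is not available. For general bounded potentials, Carleman estimates only exclude decay faster than $\exp(-CM^{4/3})$, and this exponent is optimal in the complex case \cite{Me}.

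We use the fact that the potential is generated by the solution. When $\beta\le-1$, the sum $u+v$ cannot oscillate where $u-v$ is small. So the smaller $u-v$ is, the larger is the scale at which the potential is analytic. We combine this with a sliding argument and a Carleman weight whose convexity is adapted to the size of $u-v$.

Several other ideas are borrowed. Convex Carleman weights are classical, cf.\ \cite{KT}, and so is the addition of variables, cf.\ \cite{Lin}. The recursion near the boundary in Lemma \ref{l:local} follows \cite{LMNN}. Estimating minimax levels through Morse indices and eigenvalue counting goes back to Bahri and Lions \cite{BL} and Tanaka \cite{Ta}. The packing argument for $\beta<-1$ is modelled on the Weyl laws in \cite{LMN,Ma}.

\subsection{The idea and the organization of this paper}
The argument is arranged as follows.
\begin{itemize}
\item[$(1).$] Section 2 rewrites the system for the sum and the difference of the components and lists the linear results we quote.
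\item[$(2).$] Section 3 proves Theorem \ref{t:upper}. We cover $\Omega$ by balls whose radii are determined by the local size of $u-v$, and we bound the nodal measure in each ball by $CM$ times its volume.
\item[$(3).$] Section 4 proves Theorem \ref{t:lower} by finding a zero of $u-v$ in a fixed fraction of the balls of one wavelength.
\item[$(4).$] Section 5 proves Theorem \ref{t:weyl}. At $\beta=-1$, test functions and the Morse index give bounds with the same constant, and this identifies the limit.
\item[$(5).$] Section 6 establishes a H\"older estimate in the plane and deduces Theorem \ref{t:plane}.
\end{itemize}

\noindent{\bf Notations.} We write $|\cdot|_p$ for the norm of $L^p(\Omega)$, and $\|f\|^2=\int(|\nabla f|^2+f^2)$. Real and complex balls are denoted by $B_r(x)$ and $\mathbb B_r(x)$, and $\nu$ is the outer normal of $\partial\Omega$. Solutions of \eqref{e:P} are smooth in $\overline\Omega$ and are extended by zero outside. The relation $f\asymp g$ means $cg\le f\le Cg$. The positive constants $c,C$ never depend on the solution.

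\section{The elliptic settings}
\subsection{Basic settings and results}
Let $U\neq(0,0)$ solve \eqref{e:P}, and set
\[
z=\frac{u+v}{\sqrt2},\qquad w=\frac{u-v}{\sqrt2},\qquad A=\frac{3-\beta}2,\qquad B=-\frac{1+\beta}2 .
\]
Then $B\ge0$, $A-B=2$, $Z(U)=\{w=0\}\cap\Omega$, and
\begin{equation}\label{e:zw}
-\Delta z+z=(Aw^2-Bz^2)z,\qquad -\Delta w+w=(Az^2-Bw^2)w .
\end{equation}
We also write the second equation as
\begin{equation}\label{e:V}
\Delta w+Vw=0,\qquad V=Az^2-Bw^2-1 .
\end{equation}
Testing \eqref{e:zw} with $z$ and $w$ gives
\begin{equation}\label{e:id}
\|z\|^2=\int(Az^2w^2-Bz^4),\quad \|w\|^2=\int(Az^2w^2-Bw^4),\quad 4I(U)=\|z\|^2+\|w\|^2 .
\end{equation}
If $Aw^2\le1$ everywhere, the first identity gives $z=0$ and then the second gives $w=0$. Hence
\begin{equation}\label{e:wlow}
|w|_\infty\ge A^{-1/2}.
\end{equation}
If $u,v\ge0$, then $|w|\le z$ and therefore $V\ge2z^2-1$.

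\subsection{Analyticity and nodal properties}
We quote the following results in $\R^D$. The matrix $\mathbf a$ is always symmetric and uniformly elliptic.

\begin{theorem}[\cite{Fr,Mo}]\label{t:an}
Let $Y\in C^{2,1/2}(B_1)$ solve a quasilinear second order elliptic system whose coefficients are holomorphic in $(x,Y)$. Then $Y$ extends to a bounded holomorphic function on some $\mathbb B_c$. The radius and the bound depend only on $\|Y\|_{C^{2,1/2}}$, the ellipticity constants, and the domain of holomorphy and the bounds of the coefficients.
\end{theorem}

Together with \cite[Proposition 6.7]{DF}, this gives the next statement; see also \cite{Lin}.

\begin{theorem}\label{t:DF}
Let $Y\not\equiv0$ solve $\dv(\mathbf a\nabla Y)=0$ in $B_\rho$, where $\mathbf a$ is holomorphic and bounded in $\mathbb B_{c\rho}$. There are $\varepsilon_0,C>0$, depending only on $D$, $c$ and the bounds for $\mathbf a$, such that
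\[
\cH^{D-1}(\{Y=0\}\cap B_{\varepsilon_0\rho})\le C\rho^{D-1}\Big(1+\log\frac{\sup_{B_\rho}|Y|}{\sup_{B_{\varepsilon_0\rho}}|Y|}\Big).
\]
\end{theorem}

For a cube $Q$ with side $\ell(Q)$, the doubling index of $Y$ is
\[
N(Q)=\sup_{x\in Q,\ \rho\le\operatorname{diam}Q}\log\frac{\sup_{B_{10D\rho}(x)}|Y|}{\sup_{B_\rho(x)}|Y|}.
\]
It does not increase when $Q$ is replaced by a subcube.

\begin{theorem}\label{t:lip}
Let $Y\not\equiv0$ solve $\dv(\mathbf a\nabla Y)=0$ in $B_1$ with $\mathbf a$ Lipschitz. There are $\theta_0,N_0,C>0$ and an odd integer $K\geq3$, depending only on $D$ and the ellipticity and Lipschitz constants, such that the following hold for cubes $Q\subset B_{\theta_0}$.
\begin{itemize}
\item[$(a).$] {\rm(\cite{GL})} $N(Q)\le C\big(1+\log(\sup_{B_1}|Y|/\sup_{B_{\theta_0}}|Y|)\big)$.
\item[$(b).$] {\rm(\cite{HS,HL})} If $N(Q)\le N_0$, then $\cH^{D-1}(\{Y=0\}\cap Q)\le C\ell(Q)^{D-1}$.
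\item[$(c).$] {\rm(\cite[Lemma 4.1]{Lo1}; see \cite{LM} for Lipschitz coefficients)} Suppose that a coordinate hyperplane bisects $Q$ and $N(Q)>N_0$. Divide $Q$ into $K^D$ equal cubes. Then at least one of the $K^{D-1}$ subcubes bisected by the hyperplane has index at most $N(Q)/2$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{l:nad}
Let $n=2,3$, $\Delta w+Vw=0$ in $B_1\subset\R^n$ and $w(0)=0$. If $V$ belongs to a bounded subset of $C^\infty(B_1)$, then $\cH(\{w=0\}\cap B_1)\ge c$, where $c>0$ depends only on that subset.
\end{lemma}
\begin{proof}
On a ball of fixed small radius the equation has a solution $h$ with $\frac12\le h\le2$, and $\dv(h^2\nabla(w/h))=0$. If $n=2$, the maximum principle shows that every circle about $0$ in this ball meets $\{w=0\}$, which gives the bound. If $n=3$, then $w/h$ is harmonic for the metric $h^4dx^2$, and the bound is Logunov's theorem on Nadirashvili's conjecture \cite{Lo2}.
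\end{proof}

\subsection{Counting eigenvalues}
For $0\le W\in L^2(\Omega)$, let $\cN(W)$ be the number of nonpositive Dirichlet eigenvalues of $-\Delta+1-W$. For $n=2,3$, the Birman--Solomyak and Cwikel--Lieb--Rozenblum estimates and Weyl's formula \cite{BS,RS} state that
\begin{equation}\label{e:count}
\cN(W)\le C|W|_{3/2}^{n/2},\qquad \lim_{\lambda\to\infty}\lambda^{-n/2}\cN(\lambda W)=\omega_n\int W^{n/2}.
\end{equation}
By the min-max principle, for $0<\varepsilon<1$,
\begin{equation}\label{e:sub}
\cN(W_1+W_2)\le\cN\big(W_1/(1-\varepsilon)\big)+\cN(W_2/\varepsilon).
\end{equation}
If $u,v\ge0$, then $I''(U)$ is bounded below by two copies of $-\Delta+1-Cz^2$. Thus
\begin{equation}\label{e:index}
\mu^*(U)\le C|z|_3^n .
\end{equation}

\section{Proof of Theorem \ref{t:upper}}
\subsection{Outline of the proof of Theorem \ref{t:upper}}
If $\beta<-1$, we put $\alpha=1/2$. Let $M\ge1$ be any number such that
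\[
|z|_\infty,\ |w|_\infty\le M/2,\qquad\mbox{and in addition }\ [z]_\alpha\le M\ \mbox{ if }\beta=-1 .
\]
By \eqref{e:wlow}, it suffices to prove $\cH(Z(U))\le CM$ when $M$ exceeds a fixed constant. Elliptic estimates at the scale $1/M$ give
\begin{equation}\label{e:crude}
|\nabla z|+|\nabla w|+|V|\le CM^2,\qquad |\nabla V|\le CM^3\qquad\mbox{in }\Omega .
\end{equation}

\begin{definition}
A ball $B_r(x_0)$ with $x_0\in\overline\Omega$ and $r\le1$ is called quiet if $|w|\le Me^{4-4Mr}$ in $B_r(x_0)$.
\end{definition}

Balls of radius at most $1/M$ are quiet, and so are the balls contained in a quiet ball. The proof has three steps.
\begin{itemize}
\item[$(1).$] In a quiet ball, $V$ is regular at the scale of the ball (Lemma \ref{l:quiet}).
\item[$(2).$] Consequently, if $|w|$ reaches $Me^{-\Lambda Mr}$ in a ball of radius $r$, then it reaches $Me^{-\Lambda'Mr}$ near the center (Proposition \ref{p:decay}).
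\item[$(3).$] The central part of a maximal quiet ball therefore contains nodal measure at most $CMr^n$ (Lemma \ref{l:local}). We sum this over a covering.
\end{itemize}

\subsection{The balls in which the difference is small}

\begin{lemma}\label{l:quiet}
Let $B_r(x_0)$ be quiet and let $m=Mr$.
\begin{itemize}
\item[$(1).$] $|\nabla V(x_0)|\le CM^2r^{-1}\big(\min\{m,m^{-1}\}+r^\alpha\big)$.
\item[$(2).$] If $B_r(x_0)\subset\Omega$, then $V$ extends holomorphically to $\mathbb B_{cr}(x_0)$, and $|V|\le CM^2$ there.
\end{itemize}
\end{lemma}
\begin{proof}
The functions $\hat z(\xi)=z(x_0+r\xi)/M$ and $\hat w(\xi)=w(x_0+r\xi)/M$ are bounded by $1$ and satisfy
\[
-\Delta\hat z+r^2\hat z=m^2(A\hat w^2-B\hat z^2)\hat z,\qquad -\Delta\hat w+r^2\hat w=m^2(A\hat z^2-B\hat w^2)\hat w .
\]
If $m\le1$, Assertion (1) follows from \eqref{e:crude} and Assertion (2) from Theorem \ref{t:an}. Let $m\ge1$.

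{\bf The case $\beta<-1$.} In $B_1$ we have $|m\hat w|\le me^{4-4m}\le1$. By Kato's inequality, $f=|m\hat z|$ satisfies $\Delta f\ge Bf^3-Af$ in $B_1$ in the sense of distributions, also across the boundary of the rescaled domain. Since $B>0$, comparison with $C(1-|\xi|^2)^{-1}$ gives $f\le C$ in $B_{1/2}$. Thus $(m\hat z,m\hat w)$ is a bounded solution of a polynomial system with bounded coefficients. Gradient estimates give $|\nabla V(x_0)|\le Cr^{-3}=CM^2r^{-1}m^{-2}$. In the situation of (2), Theorem \ref{t:an} gives an extension with $|V|\le Cr^{-2}\le CM^2$.

{\bf The case $\beta=-1$.} Now $A=2$, $B=0$ and $V=2z^2-1$. In the rescaled domain,
\[
\operatorname{osc}_{B_1}\hat z\le Cr^\alpha,\qquad |\Delta\hat z|\le r^2+2m^2e^{8-8m}\le C(r^\alpha+m^{-1})\quad\mbox{in }B_1.
\]
If $B_r(x_0)$ meets $\partial\Omega$, then also $|\hat z|\le Cr^\alpha$ in $B_1$. Hence $|\nabla\hat z(0)|\le C(r^\alpha+m^{-1})$, which is (1).

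For (2), add two variables $t=(t_1,t_2)$ with $|t|<1$, and set
\[
Y(\xi,t)=e^{2m}\,\hat w(\xi)\,e^{m(t_1+it_2)} .
\]
Then $|Y|\le e^4$. Regarding $\hat z$ as a function of $(\xi,t)$, we have
\[
\Delta_{\xi,t}Y+2\hat z^2\,\partial_{t_1}^2Y=r^2Y,\qquad
\Delta_{\xi,t}\hat z=r^2\hat z-2m^2e^{-4m-2mt_1}|Y|^2\hat z .
\]
This is a uniformly elliptic system for $(\hat z,\operatorname{Re}Y,\operatorname{Im}Y)$, polynomial in the unknowns. The coefficient $m^2e^{-4m-2mt_1}$ is bounded for complex $|t_1|\le1$, uniformly in $m$. The second equation bounds $\hat z$ in $C^{1}_{\rm loc}$, and Schauder estimates then bound all the unknowns in $C^{2,1/2}_{\rm loc}$. Theorem \ref{t:an} extends $\hat z$ to a complex ball of fixed radius with a fixed bound.
\end{proof}

\subsection{A bound on the rate of decay}

\begin{proposition}\label{p:decay}
Let $0<\theta<1$. There is $r_\theta>0$ such that for each $\Lambda>0$ there is $\Lambda'>0$ with the following property. If $x_0\in\overline\Omega$, $1/M\le r\le r_\theta$ and $|w|\le Me^{-\Lambda'Mr}$ in $B_{\theta r}(x_0)$, then $|w|\le Me^{-\Lambda Mr}$ in $B_r(x_0)$.
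\end{proposition}
\begin{proof}
If $r_\theta$ is small, we can choose $x_1$ with $B_{\theta r/3}(x_1)\subset\Omega\cap B_{\theta r}(x_0)$, and then
\begin{equation}\label{e:star}
(x-x_1)\cdot\nu\ge0\quad\mbox{on }\partial\Omega\cap B_{8r}(x_1).
\end{equation}
Write $x=x_1+re^t\vartheta$ with $t\le2$ and $\vartheta\in\mathbb S^{n-1}$. Put $t_1=\log(\theta/3)$ and $t_2=2t_1-2$. Note that $\{t\le t_1\}\subset \overline{B_{\theta r}(x_0)}$ and $B_r(x_0)\subset\{t\le1\}$. Let
\[
y=w/M,\qquad m=Mr\ge1,\qquad T=\tau m,
\]
where $\tau\ge\Lambda$ is a large number to be fixed. In this proof, $c$ and $C$ may depend on $\theta$ but not on $\tau$.

{\bf Step 1. Sliding a barrier.} Define $\Psi$ on $[0,2-t_2]$ by
\[
\Psi(0)=0,\quad\Psi'(0)=T,\quad \Psi''=T\kappa,\qquad \kappa(s)=T(1+Ts)^{-3/2}+s^{\alpha-1}.
\]
The integral of $\kappa$ is bounded independently of $T$, so $T\le\Psi'\le CT$. Given $\tau$, choose $\Lambda'$ so large that the hypothesis implies
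\begin{equation}\label{e:floor}
|y|<e^{-\Psi(2-t_2)}\quad\mbox{for }t\le t_1 .
\end{equation}
Let $t_*$ be the largest number in $[t_1,2]$ such that
\begin{equation}\label{e:barrier}
|y(t,\vartheta)|\le e^{-\Psi(t_*-t)}\quad\mbox{for }t_2\le t\le t_* .
\end{equation}
It exists by \eqref{e:floor}. If $t_*=2$, then $|y|\le e^{-T}\le e^{-\Lambda m}$ for $t\le1$, and we are done.

Suppose that $t_*<2$. Since $|y|\le1/2$ and \eqref{e:floor} holds, maximality forces equality in \eqref{e:barrier} at a point $(t_0,\vartheta_0)$ with $t_1<t_0<t_*$. Set
\[
d=t_*-t_0,\qquad L=Td .
\]
Then $t_0-d\ge t_2$. At the contact point, $|\partial_ty|=\Psi'(d)e^{-\Psi(d)}\ge Te^{-CL}$, while $|\partial_ty|\le Cm$ by \eqref{e:crude}. Hence
\begin{equation}\label{e:Llarge}
L\ge c\log\tau-C .
\end{equation}
In particular $L$ is large when $\tau$ is large. We will show that this is impossible.

{\bf Step 2. The equation near the contact point.} We work in the strip $\Sigma=\{|t-t_0|<d/2\}$ of the cylinder $\R\times\mathbb S^{n-1}$. Let $G$ be the part of $\Sigma$ that corresponds to $\Omega$. The function $\tilde y=e^{(n-2)t/2}y$ solves
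\[
P\tilde y=0\ \mbox{ in }G,\qquad P=\partial_t^2+\Delta_\vartheta+q,\qquad q=r^2e^{2t}V-\tfrac14(n-2)^2 .
\]
For large $\tau$ we have $|q|\le Cm^2\le T^2$. By \eqref{e:barrier} and gradient estimates at the scale $1/T$, which is much smaller than $d$,
\begin{equation}\label{e:grad}
|\tilde y|+T^{-1}|\nabla_{t,\vartheta}\tilde y|\le Ce^{-\Psi(t_*-t)}\quad\mbox{in }G .
\end{equation}

Let $\Gamma=\frac12\min_{[d/2,3d/2]}\Psi''$. Then $\Gamma\asymp T\kappa(d)$ and $d\kappa(d)\asymp L^{-1/2}+d^\alpha$. Therefore
\begin{equation}\label{e:Gamma}
\Gamma d^2\ge cL^{1/2},\qquad \Gamma\le CT/d\le T^2 .
\end{equation}
Around each point of $G$, the Euclidean ball of radius $\rho=crd$ lies in $\{|t-t_0|\le3d/4\}$. There $|y|\le e^{-Td/4}\le e^{-4M\rho}$ for large $\tau$, so this ball is quiet. Lemma \ref{l:quiet}(1) and the inequality $\min\{s,s^{-1}\}\le s^{-1/2}$ give
\begin{equation}\label{e:qt}
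|\partial_tq|\le Cm^2d^{-1}\big((md)^{-1/2}+d^\alpha\big)\le Cm^2\tau^{1/2}\kappa(d)\le C\tau^{-3/2}\,T\Gamma .
\end{equation}

{\bf Step 3. A Carleman estimate.} On $\Sigma$, let
\[
\varphi(t)=\Psi(t_*-t)-\tfrac12\Gamma(t-t_0)^2 .
\]
Then $\varphi''\ge\Gamma$. Evaluating $\varphi'$ at the two ends of the strip gives $-CT\le\varphi'\le-T$. Also $|\varphi''''|\le C\Gamma d^{-2}=CL^{-2}T^2\Gamma$. These bounds, together with \eqref{e:star}, \eqref{e:Gamma} and \eqref{e:qt}, imply for large $\tau$ that
\begin{equation}\label{e:carleman}
\Gamma\int_G\big(T^2Y^2+|\nabla Y|^2\big)\le C\int_G\big|e^\varphi P(e^{-\varphi}Y)\big|^2
\end{equation}
for every smooth $Y$ that vanishes on $\partial\Omega$ and near $|t-t_0|=d/2$. The computation is given in the Appendix.

We apply this to $Y=\chi\eta e^\varphi\tilde y$. Here $\chi(t)$ is a standard cutoff supported in $\Sigma$ and equal to $1$ for $|t-t_0|\le d/4$, and
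\[
\eta(\vartheta)=\big(1+|\vartheta-\vartheta_0|^2/d^2\big)^{-n}.
\]
Since $P\tilde y=0$,
\[
e^\varphi P(e^{-\varphi}Y)=e^\varphi\chi\,\big(2\nabla_\vartheta\eta\cdot\nabla_\vartheta\tilde y+\tilde y\,\Delta_\vartheta\eta\big)+e^\varphi\eta\,\big(2\chi'\partial_t\tilde y+\chi''\tilde y\big).
\]
As $|\nabla^j\eta|\le Cd^{-j}\eta$ for $j=1,2$, the first term is at most $C(d^{-1}|\nabla Y|+d^{-2}|Y|)$. It is absorbed by the left side of \eqref{e:carleman}, because $\Gamma d^2$ and $Td$ are large. The second term is supported in $|t-t_0|\ge d/4$. By \eqref{e:grad}, it is at most $CTd^{-1}\eta\,e^{-\Gamma d^2/32}$. Consequently
\[
\Gamma T^2\int_GY^2\le CT^2d^{n-2}e^{-\Gamma d^2/16}.
\]
On the other hand, $|Y(t_0,\vartheta_0)|\ge c$ and $|\nabla Y|\le CT$, so $\int_GY^2\ge cT^{-n}$. We obtain
\[
\Gamma d^2\le CL^ne^{-\Gamma d^2/16}.
\]
By \eqref{e:Gamma}, this bounds $L$ independently of $\tau$. For large $\tau$ it contradicts \eqref{e:Llarge}.
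\end{proof}

\subsection{The nodal set in a quiet ball}

\begin{lemma}\label{l:local}
There are $\theta\in(0,\frac12)$ and $r_1\in(0,1)$ with the following property. If $B_r(x_0)$ is quiet, $1/M\le r\le r_1$ and $\sup_{B_{\theta r}(x_0)}|w|\ge Me^{-\Lambda Mr}$, then
\[
\cH\big(Z(U)\cap B_{\theta r}(x_0)\big)\le C(1+\Lambda)Mr^n .
\]
\end{lemma}
\begin{proof}
Let $m=Mr$, $D=n+2$ and $b(\xi)=V(x_0+r\xi)/M^2$. Fix a constant $C_1\ge1+\sup|b|$. The function
\[
Y(\xi,t)=M^{-1}w(x_0+r\xi)\,e^{mt_1}\cos(mt_2)
\]
solves the divergence form equation
\[
\Delta_\xi Y+\partial_{t_1}\big((C_1+b)\partial_{t_1}Y\big)+C_1\partial_{t_2}^2Y=0\quad\mbox{where }x_0+r\xi\in\Omega .
\]
We have $|Y|\le e^m$ for $|t|\le1$, and $\sup_E|Y|\ge e^{-\Lambda m}$ on $E=\{|\xi|<\theta,\ |t|<\theta,\ x_0+r\xi\in\Omega\}$. The zero set of $Y$ contains the product of the rescaled set $Z(U)$ with $\R^2$. So it suffices to show that
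\begin{equation}\label{e:goal}
\cH^{D-1}(\{Y=0\}\cap E)\le C(1+\Lambda)m .
\end{equation}

We apply Lemma \ref{l:quiet} to the balls contained in $B_r(x_0)$. It shows that $b$ is uniformly Lipschitz for $|\xi|<1/2$. It also shows that, whenever $B_\rho(\xi)$ lies in $B_1$ and in the rescaled domain, $b$ is holomorphic and bounded in $\mathbb B_{c\rho}(\xi)$. If $B_{\sqrt\theta r}(x_0)\subset\Omega$ and $\theta$ is small, \eqref{e:goal} follows from Theorem \ref{t:DF}.

Otherwise, use boundary normal coordinates in $\xi$, centered at the nearest boundary point. The boundary becomes a hyperplane $H$. The coefficient matrix has no entries that mix the normal variable with the others. Hence the odd reflection of $Y$ across $H$ solves a divergence form equation with uniformly Lipschitz coefficients in a ball of fixed radius, which we rescale to $B_1$. For small $\theta$, the image of $E$ lies in a cube $Q_0\subset B_{\theta_0}$ bisected by $H$. By Theorem \ref{t:lip}(a), $N(Q_0)\le C(1+\Lambda)m$.

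Call a cube active if it is bisected by $H$ and its index exceeds $N_0$. If $Q_0$ is not active, use Theorem \ref{t:lip}(b). Otherwise, divide it into $K^D$ equal cubes and repeat this on each active subcube. Let $s_j$ be the sum of $N(Q)\ell(Q)^{D-1}$ over the active cubes of generation $j$. By Theorem \ref{t:lip}(c),
\[
s_{j+1}\le\big(1-\tfrac12K^{1-D}\big)s_j .
\]
Let $Q'$ be a non-active child of an active cube $Q$. If $Q'$ is bisected by $H$, Theorem \ref{t:lip}(b) applies to it. If not, its distance from $H$ is at least $\ell(Q')/2$. We then return to the original coordinates, cover $Q'$ by a bounded number of balls of radius $c\,\ell(Q')$, and apply Theorem \ref{t:DF}. The logarithm in that theorem is at most $CN(Q)$, since the change of coordinates is bi-Lipschitz. In both cases
\[
\cH^{D-1}(\{Y=0\}\cap Q')\le CN(Q)\ell(Q)^{D-1}.
\]
The non-active children of all generations cover $Q_0\setminus H$. Their total contribution is at most $C\sum_js_j\le CN(Q_0)$, which proves \eqref{e:goal}.
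\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}
Take $\theta$ and $r_1$ from Lemma \ref{l:local}, put $r_0=\min\{r_1,r_\theta\}$, and assume $M\ge1/r_0$. For $x\in\overline\Omega$, let $r(x)\in[1/M,r_0]$ be the largest $r\le r_0$ for which $B_r(x)$ is quiet. We claim that
\begin{equation}\label{e:claim}
\sup_{B_{\theta r(x)}(x)}|w|\ge Me^{-CMr(x)} .
\end{equation}

If $r(x)<r_0$, then $\sup_{B_{r(x)}(x)}|w|=Me^{4-4Mr(x)}$, and \eqref{e:claim} follows from Proposition \ref{p:decay} by contraposition. If $r(x)=r_0$, join a maximum point of $|w|$ to $x$ by a bounded number of points $x_j\in\overline\Omega$ with $|x_{j+1}-x_j|\le r_0/2$. At the first point $|w|\ge Me^{-CM}$, by \eqref{e:wlow}. Since $B_{\theta r_0}(x_j)\subset B_{r_0}(x_{j+1})$, repeated use of Proposition \ref{p:decay} gives \eqref{e:claim} again.

By Vitali's lemma, $\overline\Omega$ is covered by balls $B_{\theta r(x_i)}(x_i)$ such that the concentric balls of one fifth of the radius are disjoint. Thus $\sum_ir(x_i)^n\le C$. By \eqref{e:claim} and Lemma \ref{l:local},
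\[
\cH(Z(U))\le CM\sum_ir(x_i)^n\le CM .
\]
This proves the theorem.\qed

\section{Proof of Theorem \ref{t:lower}}
We first note that, for $r\le1$,
\begin{equation}\label{e:zero}
w\ne0\mbox{ in }B_{2r}(x)\subset\Omega\quad\Longrightarrow\quad\int_{B_r(x)}z^2\le C_2r^{n-2}.
\end{equation}
Indeed, testing \eqref{e:V} with $\chi^2/w$, where $\chi$ is a cutoff in $B_{2r}(x)$, gives $\int V\chi^2\le\int|\nabla\chi|^2$, and $V\ge2z^2-1$.

Let $\lambda=\|z\|_{L^2(O)}$, so that $|z|_4\le\Lambda\lambda$. We may assume that $\lambda$ is large. By H\"older's inequality there is a compact set $O'\subset O$, depending only on $O$ and $\Lambda$, with $\int_{O'}z^2\ge\lambda^2/2$. Let $r=R/\lambda$, with $R$ to be chosen. Cover $O'$ by balls $B_i$ of radius $r$ such that the balls $4B_i$ lie in $O$ and have bounded overlap. For $\varepsilon>0$, call $B_i$ good if
\[
\int_{B_i}z^2\ge\varepsilon\lambda^2r^n\qquad\mbox{and}\qquad\int_{4B_i}z^4\le\varepsilon^{-1}\lambda^4r^n .
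\]
The balls that violate the first condition contribute at most $C\varepsilon\lambda^2$ to $\int z^2$. Those that violate the second have total volume at most $C\varepsilon\Lambda^4$, so they contribute at most $C\varepsilon^{1/2}\Lambda^4\lambda^2$. We can therefore fix $\varepsilon$, independently of $R$, so that the good balls contribute at least $\lambda^2/4$. Each of them contributes at most $C\varepsilon^{-1/2}\lambda^2r^n$. Hence there are at least $cr^{-n}$ good balls.

Now fix $R$ with $\varepsilon R^2>C_2$. By \eqref{e:zero}, $w$ has a zero in $2B_i$ for every good ball $B_i=B_r(x_i)$. The pair $rU(x_i+r\,\cdot)$ is bounded in $L^4(B_4)$. Its components solve linear equations with potentials bounded in $L^2(B_4)$, and $2>n/2$. Thus it is bounded in $L^\infty_{\rm loc}(B_4)$, and then in $C^\infty_{\rm loc}(B_4)$. Lemma \ref{l:nad} gives $\cH(Z(U)\cap3B_i)\ge cr^{n-1}$. Summing over the good balls, we get $\cH(Z(U)\cap O)\ge c/r\geq c\lambda$.\qed

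\section{Proof of Theorem \ref{t:weyl}}
\subsection{The minimax levels}
As in \cite{DWW}, we use the involution $\sigma(u,v)=(v,u)$. Let
\[
\mathcal P(U)=\int\big(u_+^4+v_+^4+2\beta u^2v^2\big),\qquad \cM=\big\{U\,\big|\,\|u\|^2+\|v\|^2=1,\ \mathcal P(U)>0\big\},
\]
and let $J=1/(4\mathcal P)$ on $\cM$. Since $\mathcal P(u,u)\le0$, the involution acts freely on $\cM$. The functional $J$ is invariant and of class $C^2$, and its sublevel sets are complete. As $\mathcal P'$ and $\mathcal P''(U)$ are compact, $J$ satisfies the Palais--Smale condition and has Fredholm Hessians at critical points.

If $U$ is a critical point of $J$, the maximum principle shows that $U/\sqrt{\mathcal P(U)}$ is a nonnegative solution of \eqref{e:P}. Its energy is $J(U)$. The Hessian of $I$ at this solution has the same nullity as that of $J$ and one more negative direction, the radial one.

Let $i$ be the $\mathbb Z_2$-cohomological index of \cite{FR}, normalized by $i(\mathbb S^{k-1})=k$. It does not decrease under equivariant maps, and for joins of compact sets
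\begin{equation}\label{e:join}
i(X_1*X_2)=i(X_1)+i(X_2);
\end{equation}
see the Appendix. Define
\[
c_k=\inf\Big\{\max_XJ\ \Big|\ X\subset\cM\mbox{ compact and invariant},\ i(X)\ge k\Big\}.
\]
These numbers are finite, by \eqref{e:pack} and \eqref{e:test} below. The number $c_k$ is the minimax value of a cohomology class of degree $k-1$ on $\cM/\sigma$. At such a value there is a critical point whose index is at most $k-1$ and whose index plus nullity is at least $k-1$; see \cite{Vi} and \cite[Chapter 10]{Gh}. We thus obtain nonnegative solutions $U_k$ with
\begin{equation}\label{e:Uk}
I(U_k)=c_k,\qquad\mu(U_k)\le k\le\mu^*(U_k).
\end{equation}
Let $z_k,w_k$ correspond to $U_k$. By \eqref{e:index},
\begin{equation}\label{e:z3}
|z_k|_3\ge ck^{1/n}.
\end{equation}
Positive solutions of the scalar equation are a priori bounded \cite{GS}. So for large $k$ neither component of $U_k$ vanishes identically, and $U_k$ is positive.

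\subsection{The case $\beta<-1$}
For a bounded open set $O$, let $d_k(O)$ be defined like $c_k$, with $\int_O|\nabla f|^2$ in place of $\|f\|^2$. Then $d_k(\Omega)\le c_k$ and $d_k(\ell O)=\ell^{n-4}d_k(O)$.

If $U_1,U_2\in\cM$ have disjoint supports and $0\le s\le1$, then
\[
\mathcal P\big(\sqrt{1-s}\,U_1+\sqrt s\,U_2\big)=(1-s)^2\mathcal P(U_1)+s^2\mathcal P(U_2)\ge\big(\mathcal P(U_1)^{-1}+\mathcal P(U_2)^{-1}\big)^{-1}.
\]
So $J\le J(U_1)+J(U_2)$ at this point. By \eqref{e:join}, for disjoint $O_1,O_2\subset O$,
\begin{equation}\label{e:subadd}
d_{k+l}(O)\le d_k(O_1)+d_l(O_2),
\end{equation}
and the same inequality holds for the levels $c_k$. In particular all levels are finite.

Let $Q$ be the unit cube and $a=\inf_jj^{-4/n}d_j(Q)$. Fix $j$. If $|\partial O|=0$, we can place in $O$ a family of $\lceil k/j\rceil$ disjoint cubes of side $\ell$, with $\ell^n=(1+o(1))|O|j/k$. On such a cube the two norms differ by a factor $1+O(\ell^2)$. Applying \eqref{e:subadd} and then taking the infimum over $j$, we get
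\begin{equation}\label{e:pack}
d_k(O)\le(a+o(1))|O|(k/|O|)^{4/n},\qquad c_k\le(a+o(1))|\Omega|(k/|\Omega|)^{4/n}.
\end{equation}

For the lower bound on $d_k(\Omega)$ we may assume by scaling that $\overline\Omega\subset Q$. Put $O=Q\setminus\overline\Omega$ and $l=\lceil k|O|/|\Omega|\rceil$. Then $k+l\ge k/|\Omega|$, and
\[
a(k/|\Omega|)^{4/n}\le d_{k+l}(Q)\le d_k(\Omega)+(a+o(1))|O|(k/|\Omega|)^{4/n}.
\]
Hence $d_k(\Omega)\ge(a-o(1))|\Omega|(k/|\Omega|)^{4/n}$. This proves the formula in Assertion (1).

It remains to see that $a>0$. Since $|w_k|\le z_k$, the identities \eqref{e:id} give
\[
B\int z_k^4\le A\int z_k^2w_k^2\le\frac A2\|w_k\|^2\le2Ac_k .
\]
With \eqref{e:z3}, this yields $c_k\ge ck^{4/n}$, so $a>0$. It also yields $|z_k|_4\le Ck^{1/n}$. From $|z_k|_3^3\le|z_k|_2|z_k|_4^2$ we obtain $|z_k|_2\ge ck^{1/n}$. Theorem \ref{t:lower} with $O=\Omega$ now gives $\cH(Z(U_k))\ge ck^{1/n}$ for large $k$.

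\subsection{The case $\beta=-1$}
{\bf Step 1. The upper bound.} Let $\phi_0>0$ be a minimizer for $\cS$ with $\|\phi_0\|=1$. Let $\Lambda_k$ be the $k$-th Dirichlet eigenvalue of $-\Delta f+f=\Lambda\phi_0^2f$, and let $E_k$ be the span of the first $k$ eigenfunctions. By \eqref{e:count}, $\Lambda_k=(\cS+o(1))(k/\omega_n)^{2/n}$. The map
\[
f\mapsto\tfrac12\big(|\phi_0+f|,\,|\phi_0-f|\big)
\]
is continuous and equivariant from the unit sphere of $E_k$ to $\cM$, and on its image $\mathcal P=\int\phi_0^2f^2\ge1/\Lambda_k$. Therefore
\begin{equation}\label{e:test}
4c_k\le(\cS+o(1))(k/\omega_n)^{2/n}.
\end{equation}

{\bf Step 2. The Morse index.} By \eqref{e:id}, $\|z_k\|^2=\|w_k\|^2=2\int z_k^2w_k^2=2c_k$, and $c_k\to\infty$ by \eqref{e:z3}. Put $\phi_k=z_k/\sqrt{2c_k}$ and $\psi_k=w_k/\sqrt{2c_k}$. Then
\[
\int\psi_k^4\le\int\phi_k^2\psi_k^2=\frac1{4c_k}\to0 .
\]
Given any subsequence, pass to a further one such that $\phi_k\to\phi\ge0$ weakly in $H_0^1$ and strongly in $L^4$. In the variables $(z,w)$, the Hessian is
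\[
I''(U_k)[(f,g),(f,g)]=\|f\|^2+\|g\|^2-4c_k\int\big(\psi_k^2f^2+4\phi_k\psi_kfg+\phi_k^2g^2\big).
\]
The integrand is at most $R_kf^2+(\phi^2+R_k)g^2$, where
\[
R_k=\psi_k^2+2\phi_k|\psi_k|+|\phi_k^2-\phi^2|\to0\quad\mbox{in }L^2 .
\]
Using \eqref{e:Uk}, \eqref{e:sub} and \eqref{e:count}, and letting $\varepsilon\to0$ after $k\to\infty$, we find
\begin{equation}\label{e:match}
k\le\cN(4c_kR_k)+\cN\big(4c_k(\phi^2+R_k)\big)\le(4c_k)^{n/2}\big(\omega_n|\phi|_n^n+o(1)\big).
\end{equation}

{\bf Step 3. The limit.} Comparing \eqref{e:test} and \eqref{e:match} gives $\cS|\phi|_n^2\ge1$. But $\cS|\phi|_n^2\le\|\phi\|^2\le1$. So $\phi$ is a minimizer with $\|\phi\|=1$, the convergence $\phi_k\to\phi$ is strong in $H_0^1$, and \eqref{e:test} is an asymptotic equality. Since the subsequence was arbitrary, Assertion (2) follows. We also obtain the $L^4$ convergence in Assertion (3), because $u_k,v_k=\sqrt{c_k}\,(\phi_k\pm\psi_k)$.

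The minimizer is positive and solves $-\Delta\phi+\phi=\cS^{n/2}\phi^{n-1}$. By \eqref{e:zw},
\[
(u_k-v_k)^2\phi_k=-\Delta\phi_k+\phi_k\to\cS^{n/2}\phi^{n-1}\quad\mbox{in }H^{-1}(\Omega).
\]
The $\phi_k$ are supersolutions of $-\Delta+1$. By the weak Harnack inequality they have a uniform positive lower bound on each compact subset of $\Omega$. Thus $\chi/\phi_k\to\chi/\phi$ in $H_0^1$ for every $\chi\in C_c^\infty(\Omega)$. Testing with $\chi/\phi_k$ completes the proof of Assertion (3).

Finally, $\|z_k\|_{L^2(O)}\asymp|z_k|_4\asymp k^{1/n}$ for large $k$, since every limit $\phi$ is positive. Theorem \ref{t:lower} gives Assertion (4), and with $O=\Omega$ the remaining claim of the theorem.\qed

\section{Proof of Theorem \ref{t:plane}}
In this section $n=2$, $\beta=-1$ and $U$ is a positive solution. Put $F=z^2w^2$ and $E=2I(U)$. By \eqref{e:id},
\[
\|z\|^2=\|w\|^2=2\int F=E,
\]
and $E\ge c$ by Sobolev's inequality. The following estimate rules out concentration.

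\begin{proposition}\label{p:holder}
There is $\alpha\in(0,1)$, depending only on $\Omega$, such that $\|U\|_{C^\alpha(\overline\Omega)}\le C\sqrt E$. Moreover, $z\ge c\sqrt E$ on some ball of radius $c$.
\end{proposition}
\begin{proof}
For a smooth vector field $X$, the Pohozaev identity reads
\begin{equation}\label{e:poh}
\int_\Omega\Big[\partial_iX_j\,\partial_iU\cdot\partial_jU-\dv X\Big(\frac{|\nabla U|^2+|U|^2}2-F\Big)\Big]=\frac12\int_{\partial\Omega}X\cdot\nu\,|\partial_\nu U|^2 .
\end{equation}
Choosing $X=\nu$ on $\partial\Omega$ gives
\begin{equation}\label{e:flux}
\int_{\partial\Omega}|\partial_\nu U|^2\le CE .
\end{equation}

We use hole filling. Fix $x_0\in\overline\Omega$, write $B_r=B_r(x_0)$ for small $r$, and set
\[
e(r)=\int_{B_r}\big(|\nabla U|^2+F\big),\qquad\delta(r)=e(4r)-e(r).
\]
Note that $\int_{B_{2r}}|U|^2\le Cr|U|_4^2\le CrE$. Let $\chi$ be a standard cutoff equal to $1$ on $B_r$ and supported in $B_{2r}$.

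Take $X=\chi\,(x-x_0')$ in \eqref{e:poh}. Here $x_0'=x_0$ if $B_{2r}\subset\Omega$, and otherwise $x_0'$ is the boundary point nearest to $x_0$. Then $|DX|\le C$, and $|X\cdot\nu|\le Cr^2$ on $\partial\Omega$. Since $n=2$, the integrand on $B_r$ equals $2F-|U|^2$. With \eqref{e:flux} we obtain
\begin{equation}\label{e:h1}
\int_{B_{2r}}F\le C\delta(r)+CrE .
\end{equation}

Next, test the equation for $z$ with $\chi^2(z-\bar z)$. Here $\bar z$ is the mean of $z$ on $B_{2r}\setminus B_r$ if $B_{2r}\subset\Omega$, and $\bar z=0$ otherwise. In the latter case $z$ vanishes on a fixed fraction of $B_{4r}\setminus B_r$. In both cases Poincar\'e's inequality gives $\int_{B_{2r}\setminus B_r}(z-\bar z)^2\le Cr^2\delta(r)$. As $z,\bar z\ge0$, we have $w^2z(z-\bar z)\le F$. Hence
\begin{equation}\label{e:h2}
\int_{B_r}|\nabla z|^2\le C\int_{B_{2r}}F+C\delta(r)+CrE .
\end{equation}
Testing the equation for $w$ with $\chi^2w$ and using $w^4\le F$, we get
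\begin{equation}\label{e:h3}
\int_{B_r}|\nabla w|^2\le C\int_{B_{2r}}F+Cr^{-2}\int_{B_{2r}}w^2\le C\int_{B_{2r}}F+Cr^{-2}.
\end{equation}

If $r\ge E^{-1/3}$, then $r^{-2}\le rE$, and \eqref{e:h1}--\eqref{e:h3} give $e(r)\le C\delta(r)+CrE$. That is,
\[
e(r)\le\frac{C}{C+1}\,e(4r)+CrE .
\]
By iteration, there is $\gamma\in(0,1)$ with $e(r)\le Cr^\gamma E$ for $r\ge E^{-1/3}$. For $E^{-2}\le r\le E^{-1/3}$, monotonicity gives $e(r)\le CE^{1-\gamma/3}\le Cr^{\gamma/6}E$. Finally, $|\Delta U|_3\le CE^{3/2}$, so $|\nabla U|_\infty\le CE^{3/2}$. Thus $\int_{B_r}|\nabla U|^2\le CrE$ for $r\le E^{-2}$. Morrey's Dirichlet growth theorem now yields the H\"older bound with $\alpha=\gamma/12$.

For the lower bound, integrate the equation for $z$ and use \eqref{e:flux}:
\[
E=2\int z^2w^2\le|z|_\infty\int2zw^2=|z|_\infty\Big(\int_\Omega z+\int_{\partial\Omega}|\partial_\nu z|\Big)\le C|z|_\infty\sqrt E .
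\]
So $|z|_\infty\ge c\sqrt E$. By the H\"older bound, $z\ge c\sqrt E$ on a ball of fixed radius about a maximum point.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:plane}.}
By Proposition \ref{p:holder}, $|U|_\infty\asymp|z|_4\asymp|z|_2\asymp\sqrt E$ and $[z]_\alpha\le C\sqrt E$. Theorems \ref{t:upper} and \ref{t:lower} give $1+\cH(Z(U))\asymp\sqrt E$.

By \eqref{e:index}, $\mu(U)\le CE$. On variations $g$ of $w$ supported in the ball where $z\ge c\sqrt E$, the Hessian is at most $\|g\|^2-cE\int g^2$. Hence $\mu(U)\ge cE-C$. Also $\mu(U)\ge1$, since $I''(U)[U,U]<0$. This proves Assertion (1).

For $n=2$ we have $\omega_2=1/(4\pi)$ and $\cS=1+\lambda_1$, and the only positive normalized minimizer is $\varphi_1/\sqrt{1+\lambda_1}$. So the limits in Theorem \ref{t:weyl} hold along the whole sequence. The convergence of $U_k/\sqrt k$ is uniform by Proposition \ref{p:holder}. The lower bound for $\cH(Z(U_k)\cap O)$ is Theorem \ref{t:weyl}(4), and the upper bound follows from Assertion (1).\qed

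\appendix
\section{Proof of \eqref{e:carleman} and \eqref{e:join}}

\noindent{\bf Proof of \eqref{e:carleman}.}
Write $e^\varphi Pe^{-\varphi}=P_1+P_2$, where
\[
P_1=\partial_t^2+\Delta_\vartheta+q+\varphi'^2,\qquad P_2=-2\varphi'\partial_t-\varphi''.
\]
Since $Y=0$ on $\partial G$, integration by parts gives
\[
2\int_GP_1Y\,P_2Y=\int_G\Big[4\varphi''(\partial_tY)^2+\big(4\varphi'^2\varphi''+2\varphi'\partial_tq-\varphi''''\big)Y^2\Big]-2\int_{\partial G}\varphi'\nu_t|\nabla Y|^2 .
\]
Here $\nu_t$ is the $t$-component of the outer normal of $G$. The boundary term is nonnegative, because $\varphi'<0$ and \eqref{e:star} holds. For large $\tau$, the coefficient of $Y^2$ is at least
\[
\big(4-C\tau^{-3/2}-CL^{-2}\big)T^2\Gamma\ge T^2\Gamma .
\]
Therefore
\[
\int_G|(P_1+P_2)Y|^2\ge\int_G|P_1Y|^2+T^2\Gamma\int_GY^2 .
\]
Moreover,
\[
\int_G|\nabla Y|^2=-\int_GY\,P_1Y+\int_G(q+\varphi'^2)Y^2\le T^{-2}\int_G|P_1Y|^2+CT^2\int_GY^2 .
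\]
As $\Gamma\le T^2$, these two inequalities imply \eqref{e:carleman}.\qed

\medskip
\noindent{\bf Proof of \eqref{e:join}.}
This property is known, and we recall the argument. Let $R=H^*(B\mathbb Z_2;\mathbb F_2)=\mathbb F_2[s]$, and let $CX$ be the cone over $X$. By definition, the kernel of $R\to H^*_{\mathbb Z_2}(X)$ is generated by $s^{i(X)}$. By exactness, this kernel is the image of $H^*_{\mathbb Z_2}(CX,X)\to R$.

The pair $(C(X_1*X_2),X_1*X_2)$ is the product of $(CX_1,X_1)$ and $(CX_2,X_2)$. By the K\"unneth formula over the principal ideal domain $R$, its equivariant cohomology is the direct sum of the tensor product of the two cohomologies and a torsion module. The torsion module maps to zero in $R$. So the image is generated by $s^{i(X_1)+i(X_2)}$.\qed

\begin{thebibliography}{99}\small

\bibitem{BL} A. Bahri, P.-L. Lions, Morse index of some min-max critical points. I. Application to multiplicity results, Comm. Pure Appl. Math. 41 (1988), 1027--1037.

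\bibitem{BDW} T. Bartsch, E. N. Dancer, Z.-Q. Wang, A Liouville theorem, a-priori bounds, and bifurcating branches of positive solutions for a nonlinear elliptic system, Calc. Var. Partial Differential Equations 37 (2010), 345--361.

\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory, Amer. Math. Soc. Transl. Ser. 2, vol. 114, 1980.

\bibitem{DWW} E. N. Dancer, J. Wei, T. Weth, A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 953--969.

\bibitem{DF} H. Donnelly, C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, Invent. Math. 93 (1988), 161--183.

\bibitem{EG} I. Ekeland, N. Ghoussoub, Selected new aspects of the calculus of variations in the large, Bull. Amer. Math. Soc. 39 (2002), 207--265.

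\bibitem{FR} E. R. Fadell, P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, Invent. Math. 45 (1978), 139--174.

\bibitem{Fr} A. Friedman, On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations, J. Math. Mech. 7 (1958), 43--59.

\bibitem{GL} N. Garofalo, F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem{Gh} N. Ghoussoub, Duality and Perturbation Methods in Critical Point Theory, Cambridge University Press, 1993.

\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{HL} Q. Han, F.-H. Lin, On the geometric measure of nodal sets of solutions, J. Partial Differential Equations 7 (1994), 111--131.

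\bibitem{HS} R. Hardt, L. Simon, Nodal sets for solutions of elliptic equations, J. Differential Geom. 30 (1989), 505--522.

\bibitem{KT} H. Koch, D. Tataru, Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients, Comm. Pure Appl. Math. 54 (2001), 339--360.

\bibitem{Ku} I. Kukavica, Hausdorff length of level sets for solutions of the Ginzburg--Landau equation, Nonlinearity 8 (1995), 113--129.

\bibitem{LW1} H. Li, Z.-Q. Wang, Multiple nodal solutions having shared componentwise nodal numbers for coupled Schr\"odinger equations, J. Funct. Anal. 280 (2021), 108872.

\bibitem{LW2} H. Li, Z.-Q. Wang, Multiple existence and qualitative property of nodal solutions for coupled elliptic equations, arXiv:2504.02209.

\bibitem{Lin} F.-H. Lin, Nodal sets of solutions of elliptic and parabolic equations, Comm. Pure Appl. Math. 44 (1991), 287--308.

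\bibitem{LMN} Y. Liokumovich, F. C. Marques, A. Neves, Weyl law for the volume spectrum, Ann. of Math. 187 (2018), 933--961.

\bibitem{Lo1} A. Logunov, Nodal sets of Laplace eigenfunctions: polynomial upper estimates of Hausdorff measure, Ann. of Math. 187 (2018), 221--239.

\bibitem{Lo2} A. Logunov, Nodal sets of Laplace eigenfunctions: proof of Nadirashvili's conjecture and of the lower bound in Yau's conjecture, Ann. of Math. 187 (2018), 241--262.

\bibitem{LM} A. Logunov, E. Malinnikova, Quantitative propagation of smallness for solutions of elliptic equations, Proceedings of the International Congress of Mathematicians, Rio de Janeiro 2018, Vol. III.

\bibitem{LMNN} A. Logunov, E. Malinnikova, N. Nadirashvili, F. Nazarov, The sharp upper bound for the area of the nodal sets of Dirichlet Laplace eigenfunctions, Geom. Funct. Anal. 31 (2021), 1219--1244.

\bibitem{Ma} L. Mazurowski, A Weyl law for the $p$-Laplacian, preprint, 2019.

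\bibitem{Me} V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, Math. USSR-Sb. 72 (1992), 343--361.

\bibitem{Mo} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I, Amer. J. Math. 80 (1958), 198--218.

\bibitem{Q} P. Quittner, Liouville theorem and a priori estimates of radial solutions for a non-cooperative elliptic system, Nonlinear Anal. 222 (2022), 112971.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, 1978.

\bibitem{Ta} K. Tanaka, Morse indices at critical points related to the symmetric mountain pass theorem and applications, Comm. Partial Differential Equations 14 (1989), 99--128.

\bibitem{TV} S. Terracini, G. Verzini, Multipulse phases in $k$-mixtures of Bose--Einstein condensates, Arch. Ration. Mech. Anal. 194 (2009), 717--741.

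\bibitem{Vi} C. Viterbo, Indice de Morse des points critiques obtenus par minimax, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 221--225.

\bibitem{WW} J. Wei, T. Weth, Radial solutions and phase separation in a system of two coupled Schr\"odinger equations, Arch. Ration. Mech. Anal. 190 (2008), 83--106.

\bibitem{Ya} X.-F. Yang, Nodal sets and Morse indices of solutions of super-linear elliptic PDEs, J. Funct. Anal. 160 (1998), 223--253.

\end{thebibliography}

\end{document}
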